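# Topological recursion implies cut-and-join: a short proof for double Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Do, Karev, Lewański and Moskovsky proved that double Hurwitz numbers are computed by topological recursion, have a polynomial structure, and satisfy an ELSV-like formula. We give a short elementary proof. One application of the residue theorem shows that the cut-and-join operator preserves the loop equations. It follows that the output of the recursion satisfies the cut-and-join equation, which determines the Hurwitz numbers. The proof uses no characters, Fock space, closed formulas for correlators, or $x$–$y$ duality.

## 1. Introduction

### 1.1 The theorems

Fix $Q(z)=q_1z+\dots+q_dz^d$ and $s\in\mathbb C$ with $sq_d\ne0$, and put $q_j=0$ for $j>d$. The double Hurwitz number $DH_{g,n}(\mu)$ counts connected genus $g$ covers of $\mathbb P^1$ with labelled poles of orders $\mu_1,\dots,\mu_n$, any profile $\lambda$ over $0$, and $m=2g-2+n+\ell(\lambda)$ further prescribed simple branch points. A cover has weight $q_\lambda s^m/(m!\,|\mathrm{Aut}|)$, where $q_\lambda=\prod_i q_{\lambda_i}$.

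Put
$$x=\log z-sQ(z),\qquad y=Q(z),\qquad X=e^x,\qquad \Delta=1-szQ'(z).$$
Then $\mathrm dx=\Delta\,\mathrm dz/z$. Let $\mathfrak a$ be the set of roots of $\Delta$. Note that $\mathrm dy$ does not vanish on $\mathfrak a$. We write $x_i=x(z_i)$, and likewise for other functions.

Suppose the roots are simple, and let $z\mapsto\bar z$ be the nontrivial involution near $\alpha\in\mathfrak a$ that preserves $x$. Topological recursion [EO] starts from $\omega_{0,1}=y\,\mathrm dx$ and $\omega_{0,2}=\mathrm dz_1\mathrm dz_2/(z_1-z_2)^2$. In the *stable* range $2g-2+n>0$ it defines
$$\omega_{g,n}(z_1,I)=\sum_{\alpha\in\mathfrak a}\operatorname*{Res}_{z=\alpha}\frac{\frac12\int_{\bar z}^{z}\omega_{0,2}(z_1,\cdot)}{(y(z)-y(\bar z))\,\mathrm dx(z)}\Big[\omega_{g-1}(z,\bar z,I)+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I}}^{\text{no }\omega_{0,1}}\omega_{g_1}(z,J)\,\omega_{g_2}(\bar z,J')\Big].\tag{1}$$
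We omit the second index when the arguments determine it. If $\Delta$ has multiple roots, one uses the Bouchard–Eynard recursion [BE1], recalled in Section 6.

**Theorem A (topological recursion).** *For all $g\ge0$ and $n\ge1$, near $z_1=\dots=z_n=0$,*
$$\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{\mathrm dX_1\mathrm dX_2}{(X_1-X_2)^2}=\sum_{\mu_1,\dots,\mu_n\ge1}DH_{g,n}(\mu)\prod_{i=1}^n\mathrm d(X_i^{\mu_i}).$$

**Theorem B (polynomiality).** *Let $A_{\mu,j}=j\,[z^{\mu-j}]\,e^{\mu sQ(z)}$. For stable $(g,n)$ there are $c_{\mathbf j,\mathbf m}\in\mathbb C(s,q_1,\dots,q_d)$, all but finitely many zero, such that*
$$DH_{g,n}(\mu)=\sum_{1\le j_i\le d,\ m_i\ge0}c_{\mathbf j,\mathbf m}\prod_{i=1}^nA_{\mu_i,j_i}\,\mu_i^{m_i}.$$

These two theorems and the ELSV-like formula (Theorem C in Section 7) are the main results of [BDKLM]. The arXiv version of that paper prints $x$ for $X$ in the $(0,2)$ correction; its Appendix A shows that $X$ is meant.

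### 1.2 Earlier proofs

For $d=1$, Theorem A is the Bouchard–Mariño conjecture [BM]. It was proved in [EMS] using the ELSV formula, and in [DKOSS] using the semi-infinite wedge. The case $Q=z^d$ is in [DLN, BHLM]. Do and Karev [DK] conjectured Theorems A and B and proved that they are equivalent. I know of three proofs of the general case.

1. Borot, Do, Karev, Lewański and Moskovsky [BDKLM] prove Theorem B by an intricate analysis of poles of operators on the semi-infinite wedge, and then apply [DK].
2. Bychkov, Dunin-Barkowski, Kazarian and Shadrin derive closed formulas for the correlators, as sums over graphs, from Fock space [BDKS1]. They then prove the loop equations and exclude unwanted poles [BDKS2].
3. The same authors with Alexandrov [ABDKS3] deduce the theorem from symplectic duality. This is the most streamlined earlier route. It rests on the $x$–$y$ swap theorem [ABDKS1], its logarithmic extension [ABDKS2], and the closed formulas.

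The last two methods cover many other Hurwitz problems. The passage to multiple roots of $\Delta$ was justified by the general theory of limits in [BBCKS].

### 1.3 What is new

The theorems are known; the proof is new. Each proof above needs a formula or a structure theorem for the Hurwitz numbers. We need only the cut-and-join equation, because we show directly that the output of (1) satisfies it.

The key step is Lemma 3: **the cut-and-join operator preserves the loop equations.** Sections 2–4 prove Theorem A for simple roots. Section 5 deduces Theorem B. Section 6 treats multiple roots without a general limit theorem, and Section 7 derives the ELSV-like formula.

The only theorem about topological recursion that we quote is that the $\omega_{g,n}$ defined by (1) are symmetric [EO, Theorem 4.6]. Given this, (1) shows that the stable $\omega_{g,n}$ are rational in $(z_i,s,q_j)$. They are holomorphic as long as $\Delta$ has $d$ simple roots and all $z_i$ lie in $\mathbb P^1\setminus\mathfrak a$. Theorem C also uses the orbifold ELSV formula, as it does in [BDKLM].

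Lemmas 1 and 2 are forms of standard facts about loop equations [BEO, BS], written linearly as in the theory of Virasoro constraints and Airy structures [KS]. We include their proofs. For $d=1$, a relation between Virasoro constraints and cut-and-join for Hodge integrals is studied in [GW].

## 2. The loop equations in linear form

Until Section 6, the roots of $\Delta$ are simple. Put
$$W_{g,n}=\frac{\omega_{g,n}}{\mathrm dx_1\cdots\mathrm dx_n},\qquad D=\frac{\mathrm d}{\mathrm dx}=\frac z\Delta\frac{\partial}{\partial z}.$$
The vector field $D$ is holomorphic on $\mathbb P^1\setminus\mathfrak a$. Near $\alpha\in\mathfrak a$ we write $\bar f(z)=f(\bar z)$, and we call $f$ *even* if $\bar f=f$.

A *family* $F$ is a sequence of symmetric functions $F(z_1,\dots,z_n)$, $n\ge0$. Each is a formal power series in $h$ whose coefficients are rational functions, holomorphic when the $z_i$ are distinct points of $\mathbb C^*\setminus\mathfrak a$. We regard $F$ as a function of a finite set $I$ of such points, and define
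$$(FG)(I)=\sum_{J\sqcup J'=I}F(J)\,G(J'),\qquad F_z(I)=F(z,I).$$
This product is commutative and associative, and $(FG)_z=F_zG+FG_z$. Define families $W$ and $M$ by
$$W(\emptyset)=0,\qquad W(z_1,\dots,z_n)=\sum_{g\ge0}h^{g+n-1}W_{g,n},\qquad M=e^W.\tag{2}$$
Thus $M(I)$ is the sum, over set partitions of $I$, of the product of $W$ over the blocks. The family $M$ is invertible, and
$$M_z=W_zM,\qquad M_{zw}=(W_{zw}+W_zW_w)M.\tag{3}$$

Let $\mathcal S$ be the vector space of families $F$ that satisfy the *loop equations*:
$$F_z+F_{\bar z}\quad\text{and}\quad F_{z\bar z}\quad\text{are holomorphic at }z=\alpha,\text{ for every }\alpha\in\mathfrak a.$$
Such statements are understood for every $I$ and every coefficient of $h$.

**Lemma 1.** *We have $M\in\mathcal S$. Also $\partial M\in\mathcal S$ whenever $\partial$ is the derivative in a parameter of the curve, taken with all $x_i$ fixed.*

*Proof.* By (3), we must show that $W_z+W_{\bar z}$ and $W_{z\bar z}+W_zW_{\bar z}$ are holomorphic at $\alpha$. Evaluate them on a set $I$ of size $n-1$ and take the coefficient of $h^{g+n-1}$. For $(g,n)=(0,1)$ we get $y+\bar y$ and $y\bar y$, which are holomorphic. Otherwise we get
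$$f+\bar f\qquad\text{and}\qquad\bar yf+y\bar f+P.$$
Here $f=W_{g,n}(\cdot,I)$, and the even function $P$ is the bracket in (1) divided by the $\mathrm dx$'s.

The form $\eta=P\,\mathrm dx/(y-\bar y)$ changes sign under the involution. So in (1) we may replace $\frac12\int_{\bar z}^z\omega_{0,2}$ by the Cauchy kernel $\mathrm dz_1/(z_1-z)$. Then (1) says that $f\,\mathrm dx$ and $\eta$ have the same principal part at $\alpha$. Hence $f=P/(y-\bar y)+u$, where $u$ has at most a simple pole. This also holds for $(0,2)$, where $P=0$.

Our two expressions become $u+\bar u$ and $\bar yu+y\bar u$. They are even and have at most a simple pole, so they are holomorphic.

Finally, write $x=x(\alpha)+\zeta^2$, with $\zeta$ a local coordinate depending holomorphically on the parameters. The functions $M_z+M_{\bar z}$ and $M_{z\bar z}$ are holomorphic and even in $\zeta$. So they are holomorphic functions of $x$ and the parameters, and they remain so after applying $\partial$. ∎

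**Lemma 2 (uniqueness).** *Let $E$ be a family assembled from functions $E_{g,n}$ as $W$ is in (2). Suppose that each $E_{g,n}\,\mathrm dx_1$ is holomorphic for $z_1\in\mathbb P^1\setminus\mathfrak a$. If $EM\in\mathcal S$, then $E=0$.*

*Proof.* We have
$$(EM)_z=E_zM+EM_z,\qquad(EM)_{z\bar z}=(E_{z\bar z}+E_zW_{\bar z}+W_zE_{\bar z})M+EM_{z\bar z}.$$
Since $M$ is invertible and lies in $\mathcal S$, both $E_z+E_{\bar z}$ and $E_{z\bar z}+E_zW_{\bar z}+W_zE_{\bar z}$ are holomorphic at each $\alpha$.

We show $E_{g,n}=0$ by induction on $2g+n$. Put $f=E_{g,n}(\cdot,I)$. By the induction hypothesis, the coefficients of $h^{g+n-1}$ in these two expressions are $f+\bar f$ and $\bar yf+y\bar f$. Hence $(y-\bar y)f$ is holomorphic at $\alpha$. Both $y-\bar y$ and $\mathrm dx$ have a simple zero there. So $f\,\mathrm dx$ is holomorphic on all of $\mathbb P^1$, and is therefore zero. ∎

## 3. Topological recursion implies cut-and-join

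Define the *cut-and-join operator* on families by
$$(KF)(I)=\sum_{a\in I}\operatorname*{Res}_{w=a}\frac{F(w,I)\,\mathrm dx(w)}{(x(w)-x(a))^2},$$
using one local branch of $x$ near each $a$. The residue of a function regular at $w=a$ against this kernel is its $x$-derivative at $a$.

**Lemma 3.** *If $F\in\mathcal S$, then $KF\in\mathcal S$.*

*Proof.* Fix $I$ and $\alpha$. We examine $(KF)(z,\bar z,I)$ and $(KF)(z,I)+(KF)(\bar z,I)$ for $z$ near $\alpha$. The residue at a point $a\in I$ is an integral in $w$ over a fixed small circle, so it is holomorphic at $z=\alpha$ by the loop equations for $F$.

The residues at $z$ and at $\bar z$ use the same kernel
$$\kappa=\frac{\mathrm dx(w)}{(x(w)-x(z))^2}.$$
For $z\neq\alpha$, this kernel is holomorphic at $w=\alpha$ and invariant under $w\mapsto\bar w$. So, whatever the other arguments of $F$ are,
$$\operatorname*{Res}_{w=\alpha}F_w\,\kappa=\tfrac12\operatorname*{Res}_{w=\alpha}(F_w+F_{\bar w})\,\kappa=0.$$
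Let $\oint$ denote $\frac1{2\pi i}$ times the integral in $w$ over a fixed small circle around $\alpha$ that encloses $z$ and $\bar z$. The residue theorem gives
$$\begin{aligned}\operatorname*{Res}_{w=z}F_{wz\bar z}\,\kappa+\operatorname*{Res}_{w=\bar z}F_{wz\bar z}\,\kappa&=\oint F_{wz\bar z}\,\kappa,\\ \operatorname*{Res}_{w=z}F_{wz}\,\kappa+\operatorname*{Res}_{w=\bar z}F_{w\bar z}\,\kappa&=\oint(F_{wz}+F_{w\bar z})\,\kappa-\frac{\mathrm d}{\mathrm dx}F_{z\bar z}.\end{aligned}$$
The last term accounts for the residues of $F_{w\bar z}\kappa$ at $w=z$ and of $F_{wz}\kappa$ at $w=\bar z$.

The left sides are the remaining terms of our two expressions. Both integrals are holomorphic at $z=\alpha$, by the loop equations for $F$. So is the last term, because $F_{z\bar z}$ is a holomorphic function of $x$. ∎

To translate this back to the $W_{g,n}$, put
$$\beta(z_1,z_2)=\frac{X_1X_2}{(X_1-X_2)^2},\qquad\widetilde W_{g,n}=W_{g,n}-\delta_{g,0}\delta_{n,2}\,\beta.$$
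Then $\widetilde W_{0,2}$ has no pole along the diagonal. Its value there is $\frac1{12}-\{x,z\}/(6x'(z)^2)$, where $\{x,z\}$ is the Schwarzian derivative. This is a rational function with poles only in $\mathfrak a$.

We need two identities. First, $\beta=D_2\frac{X_2}{X_1-X_2}=-D_1\frac{X_1}{X_1-X_2}$, so for any function $f$,
$$D_1\big(\beta f(z_1)\big)+D_2\big(\beta f(z_2)\big)=D_1D_2\frac{X_2f(z_1)-X_1f(z_2)}{X_1-X_2}.\tag{4}$$
In particular, the left side has no pole along the diagonal, and the same is true with $W_{0,2}$ in place of $\beta$.

Second, let $\partial$ be a parameter derivative at fixed $x_i$, and let a dot denote the same derivative at fixed $z_i$. The chain rule gives
$$\partial W_{g,n}=\frac{\dot\omega_{g,n}}{\mathrm dx_1\cdots\mathrm dx_n}-\sum_iD_i(\dot x_iW_{g,n}).\tag{5}$$

**Proposition 4.** *Let $g\ge0$, $I=\{z_1,\dots,z_n\}$ and $I_i=I\setminus\{z_i\}$. With $\partial_s$ taken at fixed $x_1,\dots,x_n$,*
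$$\partial_sW_g(I)=\frac12\sum_{i=1}^nD_i\Big[\widetilde W_{g-1}(z_i,z_i,I_i)+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I_i}}W_{g_1}(z_i,J)\,W_{g_2}(z_i,J')\Big].\tag{6}$$

*Proof.* Call the right side $C_{g,n}$, assemble these functions into a family $C$ as in (2), and put $E=\partial_sW-C$. We check the hypotheses of Lemma 2.

*Loop equations.* For $a\in I$, formula (3) gives $M(w,I)=(V(w,a)M)(I\setminus\{a\})$, where $V(w,a)=W_{wa}+W_wW_a$. The only singular term of $V$ at $w=a$ is $h\beta(w,a)$. It is even in $x(w)-x(a)$, so it contributes no residue to $K$. The remainder $\widetilde V$ is regular and symmetric in $w$ and $a$, so it contributes
$$D_w\widetilde V(w,a)\big|_{w=a}=\tfrac12D_a\widetilde V(a,a).$$
Summing over $a$ gives $KM=CM$. Therefore $EM=\partial_sM-KM$, which lies in $\mathcal S$ by Lemmas 1 and 3.

*Poles.* Here $\dot x=-y$ and $\dot y=0$. Thus $\partial_sy=y\,Dy$, which says that $E_{0,1}=0$. For $(g,n)\ne(0,1)$, the sum in (5) cancels the terms of (6) that contain $W_{0,1}$, as in [DK]. This leaves
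$$E_{g,n}\,\mathrm dx_1\cdots\mathrm dx_n=\dot\omega_{g,n}-\frac12\sum_i(D_iP_i)\,\mathrm dx_1\cdots\mathrm dx_n,\tag{7}$$
where $P_i$ is the bracket in (6) without those terms. For $(0,2)$ the right side is zero.

For stable $(g,n)$, consider (7) as a form in $z_1$. Apart from $\mathfrak a$, it can have poles only at $0$, $\infty$ and the other $z_j$. There are none at $0$ or $\infty$, since $\dot\omega_{g,n}$, the function $P_1$, and the forms $P_i\,\mathrm dx_1$ with $i\ne1$ are holomorphic there. The terms that are singular at $z_1=z_j$ add up, apart from sign, to
$$D_1\big(W_{0,2}(z_1,z_j)f(z_1)\big)+D_j\big(W_{0,2}(z_1,z_j)f(z_j)\big),\qquad f=W_g(\cdot,I\setminus\{z_1,z_j\}).$$
This is regular at $z_1=z_j$ by (4). Lemma 2 now gives $E=0$. ∎

## 4. Proof of Theorem A for simple roots

**The Hurwitz numbers.** Put $N_g(\mu)=\mu_1\cdots\mu_n\,DH_{g,n}(\mu)$. Fix one of the $|\mu|!/\prod_i\mu_i$ permutations $\sigma$ with labelled cycles of lengths $\mu_1,\dots,\mu_n$. By the monodromy description of covers, $N_g(\mu)$ counts sequences of transpositions $\tau_1,\dots,\tau_m$ that generate a transitive group together with $\sigma$. The weight is $q_\lambda s^m/m!$, where $\lambda$ is the cycle type of $\sigma\tau_1\cdots\tau_m$, and we require $m=2g-2+n+\ell(\lambda)$.

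Absorbing $\tau_1$ into $\sigma$ gives the classical cut-and-join equation [GJ, Z]:
$$\begin{aligned}\partial_sN_g(\mu)={}&\sum_{i<j}\mu_i\mu_j\,N_g(\mu_i+\mu_j,\mu_{\hat\imath\hat\jmath})\\&+\sum_i\frac{\mu_i}2\sum_{a+b=\mu_i}\Big[N_{g-1}(a,b,\mu_{\hat\imath})+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=\{1,\dots,n\}\setminus\{i\}}}N_{g_1}(a,\mu_J)\,N_{g_2}(b,\mu_{J'})\Big].\end{aligned}\tag{8}$$
Here hats denote omitted parts, and $a,b\ge1$. Indeed, $\tau_1$ either joins two cycles of $\sigma$ or cuts one. After a cut, the remaining permutations generate a group with one or two orbits.

At $s=0$ we have $N_0(\mu_1)=q_{\mu_1}$, and all other $N_g(\mu)$ vanish.

**The same equation.** The form $\widetilde W_{g,n}\,\mathrm dx_1\cdots\mathrm dx_n$ is holomorphic at the origin, so we can write
$$\widetilde W_{g,n}=\sum_{\mu_1,\dots,\mu_n\ge1}N'_g(\mu)\prod_iX_i^{\mu_i}.$$
Theorem A says that $N'=N$. Substitute $W_{0,2}=\widetilde W_{0,2}+\beta$ in (6) and compare coefficients.

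- The terms without $\beta$ give the second line of (8).
- The terms with one factor $\beta$ give the first line. Indeed, for $f=X^k$ the right side of (4) is $\sum_{a+b=k}ab\,X_1^aX_2^b$.
- Terms with two factors $\beta$ occur only for $(g,n)=(0,3)$. Their sum is
$$D_1D_2D_3\sum_{\text{cyclic}}\frac{X_2X_3}{(X_1-X_2)(X_1-X_3)}=D_1D_2D_3\,1=0.$$

So $N'$ satisfies (8).

**The same initial values.** Fix $Q$. The roots of $\Delta$ are simple unless $1/s$ is a critical value of $zQ'(z)$. So each $N'_g(\mu)$ is holomorphic in $s$ on the complement of a finite set, which is connected.

As $s\to0$ we have $X\to z$. Hence $\widetilde W_{0,1}\to Q(X)$ and $\widetilde W_{0,2}\to0$ near the origin.

For stable $(g,n)$, put $s=\epsilon^d$, $u=\epsilon z$ and $Q_\epsilon(u)=\sum_j\epsilon^{d-j}q_ju^j$. Then $x=\log u-Q_\epsilon(u)$ up to a constant, and $y=Q_\epsilon(u)/s$. So (1) gives
$$\omega_{g,n}=s^{2g-2+n}\,\omega^\epsilon_{g,n}(u_1,\dots,u_n),$$
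where $\omega^\epsilon_{g,n}$ belongs to the curve with $(s,Q)$ replaced by $(1,Q_\epsilon)$. This form is holomorphic near $\epsilon=0$, $u_i=0$, because $1-dq_du^d$ has $d$ simple roots. Hence $\omega_{g,n}\to0$ uniformly near the origin.

Thus $N'$ and $N$ satisfy the same system (8) and have the same limits as $s\to0$. Every $N$ on the right of (8) has a smaller value of $2g+n+|\mu|$ than the one on the left. Induction on this number gives $N'=N$. ∎

## 5. Proof of Theorem B

It suffices to treat generic parameters, so we keep the roots simple. Let $\mathcal V$ be the space of rational functions that vanish at $0$, have poles only in $\mathfrak a$, and have odd principal parts in the coordinates $\zeta$, where $x=x(\alpha)+\zeta^2$. We claim that the functions
$$\phi_{j,m}=D^{m+1}z^j,\qquad1\le j\le d,\quad m\ge0,$$
form a basis of $\mathcal V$.

The $\phi_{j,0}=jz^j/\Delta$ form a basis of the elements with at most simple poles. The operator $D=(2\zeta)^{-1}\partial_\zeta$ preserves $\mathcal V$, and sends $\zeta^{-2m-1}$ to a nonzero multiple of $\zeta^{-2m-3}$. The claim follows by induction on the pole order.

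By Lemma 1, a stable $\omega_{g,n}$ lies in $\mathrm d\mathcal V$ in each variable. So it is a finite sum
$$\omega_{g,n}=\sum c_{\mathbf j,\mathbf m}\prod_i\mathrm d\phi_{j_i,m_i}(z_i).$$
The coefficients are the unique solution of a finite linear system over $\mathbb C(s,q_1,\dots,q_d)$, so they lie in that field. Finally,
$$[X^\mu]\,\phi_{j,m}=\mu^m\operatorname*{Res}_{z=0}X^{-\mu}\,\mathrm d(z^j)=\mu^mA_{\mu,j}.\tag{9}$$
Theorem B now follows from Theorem A. ∎

## 6. Proof of Theorem A for multiple roots

Suppose $\mathrm dx$ vanishes to order $r-1$ at $\alpha$. For $z$ near $\alpha$, let $\mathfrak f$ be the set of $r$ points near $\alpha$ with the same value of $x$ as $z$.

For a finite set $Z$, write $F_Z(I)=F(Z\cup I)$. Let $W'$ be $W$ with the term $W_{0,1}$ deleted, and put $U_Z=\sum_\pi\prod_{B\in\pi}W'_B$, summed over set partitions $\pi$ of $Z$. In this notation the Bouchard–Eynard recursion reads
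$$W_{g,n}(z_1,I)\,\mathrm dx_1=-\sum_{\alpha\in\mathfrak a}\operatorname*{Res}_{z=\alpha}\Big(\int_\alpha^z\omega_{0,2}(z_1,\cdot)\Big)\sum_{\emptyset\ne Z\subseteq\mathfrak f\setminus\{z\}}\frac{[h^{g+n-1}]\,U_{Z\cup\{z\}}(I)}{\prod_{a\in Z}(y(a)-y(z))}\,\mathrm dx(z).\tag{10}$$
For simple roots this is (1).

Fix $Q$ and a value $s_0$ at which $\Delta$ has a multiple root. We show that the $\omega_{g,n}$ have limits as $s\to s_0$, and that these limits satisfy (10). Theorem A then follows by continuity. Steps 2 and 3 follow standard ideas on higher loop equations; compare [BE2, BBCKS].

**Step 1: the limits exist.** A stable $\omega_{g,n}$ is rational in $(s,z_i)$. If it had a pole along $s=s_0$, so would $\dot\omega_{g,n}$. But (7), with $E=0$, expresses $\dot\omega_{g,n}$ through correlators with smaller $2g+n$, which have no such pole by induction. So $\omega_{g,n}$ extends to $s=s_0$ with poles only in $\mathfrak a$. It has no residues for $s\ne s_0$ by Lemma 1, and hence none at $s_0$.

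**Step 2: higher loop equations.** Fix $I$ and a small disc $\mathbb D$ around $x(\alpha)$. For $s$ near $s_0$, the function $x$ near $\alpha$ is an $r$-sheeted branched cover of $\mathbb D$, unramified over $\partial\mathbb D$. We still call its fibre $\mathfrak f$. The sums
$$e_k=\sum_{Z\subseteq\mathfrak f,\ |Z|=k}M_Z,$$
evaluated on $I$, are meromorphic functions of $x\in\mathbb D$.

For $s\ne s_0$ they are holomorphic. Indeed, near a critical value the fibre consists of unramified points and of pairs $\{z,\bar z\}$ near distinct roots of $\Delta$. Group the sets $Z$ by the number of points they take from each pair. Each pair that is used then enters through $F\mapsto F_z+F_{\bar z}$ or $F\mapsto F_{z\bar z}$. If the pairs move independently, Lemma 1 shows that there is no pole in any of them. The result is therefore jointly holomorphic, and it remains so when their values of $x$ are set equal.

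Hence $\int_{\partial\mathbb D}x^je_k\,\mathrm dx=0$ for all $j\ge0$. These identities pass to the limit, so $e_k$ is also holomorphic when $s=s_0$.

**Step 3: the recursion.** Let $s=s_0$. Since $M^{-1}M_Z=\sum_\pi\prod_{B\in\pi}W_B$, we have, for any scalar $c$,
$$M^{-1}\sum_{k=0}^r(-c)^{r-k}e_k=\sum_{Z\subseteq\mathfrak f}U_Z\prod_{a\in\mathfrak f\setminus Z}(y(a)-c).$$
Put $c=y(z)$. The left side is holomorphic at $\alpha$, and on the right only sets containing $z$ survive.

Multiply by $\mathrm dx/\prod_{a\in\mathfrak f\setminus\{z\}}(y(a)-y(z))$, which is holomorphic because $\mathrm dy(\alpha)\ne0$. We find that
$$W'_z\,\mathrm dx+\sum_{\emptyset\ne Z\subseteq\mathfrak f\setminus\{z\}}\frac{U_{Z\cup\{z\}}}{\prod_{a\in Z}(y(a)-y(z))}\,\mathrm dx$$
is holomorphic at $\alpha$. This gives the principal parts of each stable $\omega_{g,n}$. Since that form has no residues and no other poles, Cauchy's formula yields (10). ∎

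## 7. The ELSV-like formula

Let $d\ge2$ and let $(g,n)$ be stable. For $a_i\in\{0,\dots,d-1\}$, let $\Omega_{g;a_1,\dots,a_n}$ be the Chiodo class. It is the pushforward to $\overline{\mathcal M}_{g,n}$ of $c(-R^\bullet\pi_*L)$, where $L$ is the universal $d$-th root of $\omega_{\log}^{\otimes d}(-\sum a_ip_i)$. It is zero unless $d$ divides $\sum a_i$.

Let $-\overline\mu$ be the tuple of residues of the $-\mu_i$ in $\{0,\dots,d-1\}$, and put
$$\gamma(\mu)=\prod_{i=1}^n\frac{(\mu_i/d)^{\lfloor\mu_i/d\rfloor}}{\lfloor\mu_i/d\rfloor!},\qquad\langle\mu\mid b_1,\dots,b_k\rangle=\int_{\overline{\mathcal M}_{g,n+k}}\frac{\Omega_{g;-\overline\mu,\,d-b_1,\dots,d-b_k}}{\prod_{i=1}^n(1-\mu_i\psi_i/d)}.$$
The only geometric input is the orbifold ELSV formula of Johnson, Pandharipande and Tseng [JPT], in the form given in [LPSZ]:
$$DH_{g,n}(\mu)\big|_{s=1,\,Q=z^d}=d^{\,2g-2+n+|\mu|/d}\,\gamma(\mu)\,\langle\mu\mid\emptyset\rangle.\tag{11}$$

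Write $[a]_l=a(a+1)\cdots(a+l-1)$. For a nonempty partition $\rho$, and a partition $\eta$ with parts less than $d$, put
$$v(\rho)=\frac{(-1)^{\ell(\rho)-1}\,[1-|\rho|/d]_{\ell(\rho)-1}}{|\mathrm{Aut}\,\rho|},$$
$$T(\mu,\eta)=\sum_{k\ge0}\frac1{k!}\sum_{\substack{\rho^1\sqcup\dots\sqcup\rho^k=\eta\\ 1\le|\rho^l|\le d-1}}v(\rho^1)\cdots v(\rho^k)\,\big\langle\mu\ \big|\ |\rho^1|,\dots,|\rho^k|\big\rangle.$$

**Theorem C** [BDKLM]. *Let $\check\lambda$ be the partition formed by the nonzero numbers $d-\lambda_i$. Then*
$$DH_{g,n}(\mu)=\gamma(\mu)\sum_{\lambda\vdash|\mu|,\ \lambda_1\le d}(ds)^{2g-2+n+\ell(\lambda)}\,q_\lambda\,T(\mu,\check\lambda).$$
*Moreover, $T(\mu,\eta)=0$ whenever $|\mu|+|\eta|<d\,\ell(\eta)$.*

As in [BDKLM], we expand around $Q=z^d$. We do so in flat coordinates, of the kind familiar from Frobenius manifolds [Du]. In these coordinates the higher derivatives need no correction terms.

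*Proof.* A partition $\lambda$ of $|\mu|$ is determined by $\check\lambda$, and it determines the power of $s$. So we may set $s=q_d=1$. We work near $Q=z^d$, where the roots of $\Delta$ are simple.

**Coordinates.** Near $z=\infty$ put $\xi=Q^{1/d}=z+O(1)$, and define $t_b$ by
$$\log z=\log\xi-\frac1d\sum_{b\ge1}t_b\,\xi^{-b}.$$
Integrating $\xi^b\,\mathrm d\log z$ around infinity and using the binomial series gives
$$t_b=\frac db\,[z^0]\,Q^{b/d}=\sum_{\rho\vdash b}v(\rho)\prod_iq_{d-\rho_i}\qquad(1\le b\le d-1).\tag{12}$$
This is a triangular change of coordinates from $q_{d-1},\dots,q_1$ to $t_1,\dots,t_{d-1}$.

Let $\partial_b$ be the derivative in $t_b$ at fixed $x_i$, and let a dot denote it at fixed $z_i$. Let $p_b$ be a polynomial with $\mathrm dp_b=\dot Q\,\mathrm dz/z$. Differentiating $Q(z)=\xi^d$ at fixed $\xi$ gives
$$\mathrm dp_b=-\frac{\partial\log z}{\partial t_b}\Big|_\xi\,\mathrm d(\xi^d),\qquad\text{so}\qquad p_b=\frac{\xi^{d-b}}{d-b}+O(1).$$

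**First derivatives.** For a function $G(w)$ put $R_bG=-\operatorname{Res}_{w=\infty}p_b\,G\,\mathrm dx$. We claim that, for all $g\ge0$ and $n\ge1$,
$$\partial_bW_{g,n}=R_bW_{g,n+1},\tag{13}$$
where $R_b$ acts on the extra variable. This is a case of the variational formula of [EO], and Lemma 2 proves it quickly.

Let $E_{g,n}$ be the left side minus the right side. Then $hEM=h\,\partial_bM-R_bM_w+cM$ for a scalar series $c$. Since $R_b$ is an integral over a fixed large circle, Lemma 1 gives $EM\in\mathcal S$.

We have $\dot y=-\dot x=\dot Q$, so $E_{0,1}\,\mathrm dx=\dot Q\,\mathrm dz/z-\mathrm dp_b=0$. In the other cases, (5) shows that $E_{g,n}\,\mathrm dx_1$ has poles only in $\mathfrak a$. Indeed, the vector field $\dot Q\,D$ is holomorphic off $\mathfrak a$ because $\deg\dot Q<d$, and the diagonal pole for $(0,2)$ cancels by (4). Lemma 2 gives (13).

**Higher derivatives.** If $G\,\mathrm dx$ is holomorphic at infinity, then $G=O(\xi^{-d-1})$. Since $x=\log z-\xi^d$, it follows that
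$$R_bG=-\frac d{d-b}\,[\xi^{\,b-2d}]\,G.\tag{14}$$
The $t$-derivatives of $G$ at fixed $\xi$ and at fixed $x$ differ by a bounded multiple of $DG=O(\xi^{-2d-1})$. This does not affect the coefficient in (14). So $R_b$ commutes with all the $\partial_{b'}$ on stable correlators, and
$$\partial_{b_1}\cdots\partial_{b_k}W_{g,n}=R_{b_1}\cdots R_{b_k}W_{g,n+k}.\tag{15}$$

**Evaluation at $t=0$.** Here $Q=z^d$ and $\xi=z$. For an integer $\nu=ld+a$ with $l\ge0$ and $1\le a\le d$, we have
$$d^{\nu/d}\gamma(\nu)=d^{a/d}\,\nu^l/l!=d^{a/d}A_{\nu,a}/a,$$
while $A_{\nu,j}=0$ for the other $j\in\{1,\dots,d\}$. So Theorem A, (9) and (11) give, for every stable $(g,n)$,
$$W_{g,n}\big|_{t=0}=d^{\,2g-2+n}\sum_{1\le a_i\le d,\ m_i\ge0}\Big(\int_{\overline{\mathcal M}_{g,n}}\Omega_{g;d-a_1,\dots,d-a_n}\prod_i\psi_i^{m_i}\Big)\prod_i\frac{d^{\,a_i/d-m_i}}{a_i}\,D_i^{m_i+2}z_i^{a_i}.$$
At infinity,
$$D^{m+2}z^a=\delta_{m,0}\,\frac{a(a-d)}{d^2}\,z^{a-2d}+O(z^{-2d}),$$
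so (14) gives $R_b(D^{m+2}z^a/a)=\delta_{m,0}\,\delta_{a,b}/d$. Insert this in (15) and expand in $X_1,\dots,X_n$:
$$\partial_{b_1}\cdots\partial_{b_k}DH_{g,n}(\mu)\big|_{t=0}=d^{\,2g-2+n+(|\mu|+b_1+\dots+b_k)/d}\,\gamma(\mu)\,\langle\mu\mid b_1,\dots,b_k\rangle.$$

Now $DH_{g,n}(\mu)$ is a polynomial in $t_1,\dots,t_{d-1}$. By Taylor's formula and (12), its coefficient of $\prod_iq_{d-\eta_i}$ is
$$d^{\,2g-2+n+(|\mu|+|\eta|)/d}\,\gamma(\mu)\,T(\mu,\eta).$$
By the definition of $DH$, this monomial can occur only if $\eta=\check\lambda$ for some $\lambda\vdash|\mu|$. In that case $(|\mu|+|\eta|)/d=\ell(\lambda)\ge\ell(\eta)$. Both assertions follow. ∎
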